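\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{On noncompactness of the $\dbar$-Neumann problem\\ on pseudoconvex domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $q$-dimensional complex manifold $M$ in the boundary of a bounded smooth pseudoconvex domain in $\C^n$ makes the $\dbar$-Neumann operator $N_q$ noncompact, provided the D'Angelo $(q+1)$-type is finite at one point of $M$. This holds for all $n$ and $q$. If the boundary is real-analytic near $M$, no type condition is needed. We also show that finite type cannot be replaced by any lower bound of infinite order, nor by finite regular type.
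\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\C^n$ be a bounded smooth pseudoconvex domain, and let $N_q$ be its $\dbar$-Neumann operator on $(0,q)$-forms. Fu and Straube \cite{FS01} asked whether a $q$-dimensional complex manifold $M\subseteq b\Omega$ prevents $N_q$ from being compact. Background may be found in \cite{Str10}. The question stands as follows.

\begin{itemize}
\item[(a)] The answer is yes in $\C^2$, by an unpublished result of Catlin, and on locally convexifiable domains \cite{FS98,FS01}. Zimmer \cite{Zim21} treated domains with bounded intrinsic geometry.
\item[(b)] \c{S}ahuto\u{g}lu and Straube \cite{SS06} (see \cite[Theorem 4.21]{Str10} for general $q$) proved noncompactness when, at some point of $M$, the Levi form is positive definite transversally to $M$. This settles the case $q=n-1$.
\item[(c)] For $n=3$ and $q=1$, Dall'Ara \cite{Dal18} relaxed this hypothesis to finite regular $2$-type at a point of $M$.
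\item[(d)] Without further hypotheses the answer is no. Wang, Yuan and Zhang \cite{WYZ26} recently constructed a smooth pseudoconvex Reinhardt domain in $\C^3$ with a disc in the boundary and compact $N_1$. Its boundary is infinitely flat in one direction transverse to the disc.
\end{itemize}

To our knowledge the case of finite transverse type has remained open for $n\geq4$, even for real-analytic boundaries. We settle it in all dimensions and degrees. Let $\rho$ be a defining function of $\Omega$. A germ $V$ of complex analytic variety at $P\in b\Omega$ has \emph{order of contact at least $k$} if $\rho=\OO(|\cdot-P|^k)$ on $V$.

\begin{thm}\label{main-thm}
Let $\Omega\subseteq\C^n$ be a bounded smooth pseudoconvex domain, and let $M\subseteq b\Omega$ be a complex manifold of dimension $q$, where $1\leq q\leq n-1$. If $N_q$ is compact, then through almost every point of $M$ there pass $(q+1)$-dimensional varieties with arbitrarily high order of contact.

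In particular, if the D'Angelo $(q+1)$-type of $b\Omega$ is finite at one point of $M$, then $N_q$ is not compact.
\end{thm}

\begin{cor}\label{analytic-cor}
Let $\Omega\subseteq\C^n$ be a bounded smooth pseudoconvex domain, and let $O$ be a real-analytic open piece of $b\Omega$. If $N_q$ is compact, then $O$ contains no $q$-dimensional complex variety, and a subelliptic estimate for $(0,q)$-forms holds at every point of $O$.
\end{cor}

The next two theorems limit how far the hypothesis can be weakened.

\begin{thm}\label{section-thm}
Let $\Omega_0\subseteq\C^{n-1}$ be any bounded smooth pseudoconvex domain, and let $\mu$ be any function with $\mu(t)=\OO(t^k)$ as $t\to0^+$ for every $k$. There is a bounded smooth pseudoconvex domain $\Omega\subseteq\C^{n-1}_z\times\C_\zeta$ such that:
\begin{enumerate}
\item[(i)] $N_1$ is compact on $\Omega$;
\item[(ii)] $\overline\Omega\cap\{\zeta=0\}=\overline{\Omega}_0\times\{0\}$, and $b\Omega$ is strictly pseudoconvex where $\zeta\neq0$;
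\item[(iii)] near $b\Omega_0\times\{0\}$, $\Omega$ has a defining function $r(z)+\psi(z,\zeta)$, where $r$ defines $\Omega_0$, $\psi(z,0)=0$, and $\psi(z,\zeta)\geq\mu(|\zeta|)$ for $\zeta\neq0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{E8-thm}
There is a bounded smooth pseudoconvex domain in $\C^5$ with compact $N_1$ whose boundary contains a disc $M$, although no $2$-dimensional complex \emph{manifold} has order of contact at least $11$ at any point of $M$.
\end{thm}

We add some comments on these statements.

\begin{itemize}
\item[(a)] Finite $(q+1)$-type at $P$ means that, in some affine subspace of codimension $q$ through $P$, the normalized orders of contact of holomorphic curves are bounded. A $(q+1)$-dimensional variety through $P$ meets that subspace in at least a curve, so its order of contact is bounded too. Finite $(q+1)$-type is an open condition \cite{DA82,DA93}. Hence the second assertion of Theorem \ref{main-thm} follows from the first.
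\item[(b)] Theorem \ref{main-thm} contains the results of \cite{SS06} and \cite{Dal18}. In both cases there are transverse slices of finite type at all points of a nonempty open subset of $M$; for the second case see \cite[Lemma 3]{Dal18}.
\item[(c)] Compactness of $N_q$ implies that of $N_{q+1}$ \cite[Proposition 4.5]{Str10}. So under the hypothesis of Theorem \ref{main-thm} none of $N_1,\dots,N_q$ is compact, while in Theorems \ref{section-thm} and \ref{E8-thm} all the $N_q$ are.
\item[(d)] Fix a smooth convex function $\theta$ that vanishes on $(-\infty,1]$ and is positive on $(1,\infty)$. For $1\leq q\leq n-2$, apply Theorem \ref{section-thm} to
\[
\Omega_0=\{(z',z'')\in\C^q\times\C^{n-1-q}\colon\theta(|z'|^2)+|z''|^2<1\}.
\]
The result is a domain with compact $N_1$ and a $q$-dimensional manifold in the boundary. Only one transverse direction is degenerate, and in that direction the flatness is as mild as we please. This extends the counterexample of \cite{WYZ26}, whose mechanism we borrow.
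\item[(e)] Taking for $\Omega_0$ a worm domain whose closure has no Stein neighborhood basis \cite{DF77b}, we see that compactness of $N_1$ does not give $\overline\Omega$ such a basis.
\item[(f)] By Theorem \ref{E8-thm}, singular varieties must be allowed in Theorem \ref{main-thm}. In $\C^3$ manifolds suffice, by \cite{Dal18}. We have not decided whether they suffice in $\C^4$.
\end{itemize}

\subsection{Structure of the paper}
The proofs in \cite{FS98,SS06,Dal18} place a product domain inside $\Omega$ and compare Bergman kernels along a normal. Sharp estimates for the Bergman kernel are not available on general finite type slices of dimension three or more. We therefore approach $M$ along a family of curves, chosen so that the rescaled slices become strictly pseudoconvex while $M$ keeps its size. For instance, in Herbort's domain $\Re y_3>|y_1|^6+|y_1y_2|^2+|y_2|^6$ \cite{Her83}, the curves $t\mapsto(x_1t,x_2t^2,0)$ give the limit $|x_1|^6+|x_1x_2|^2$, which is strictly plurisubharmonic for $x_1\neq0$.

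The heart of the paper is that such a family always exists and depends holomorphically on the point of $M$. In Section \ref{structure-sec} we show that the curves with a given order of contact form a complex analytic set. This replaces the inductive normalization of \cite{Dal18}. In Section \ref{rank-sec} we find a strictly plurisubharmonic limit on one of these sets. The guiding analogy is with contact loci \cite{ELM04} and Rees valuations \cite{HS06} of ideals. Section \ref{noncpt-sec} turns such a limit into noncompactness, and Section \ref{proof-sec} proves Theorem \ref{main-thm} and Corollary \ref{analytic-cor}. Theorems \ref{section-thm} and \ref{E8-thm} are proved in Section \ref{example-sec}. Two auxiliary propositions are left to the appendices.

\section{Local structure of a pseudoconvex domain along a complex manifold in the boundary}\label{structure-sec}

Put $d=n-q$. We use a lemma of Bedford and Forn\ae ss \cite{BF81}, in the form given in \cite[Lemma 1]{SS06}. Near any point of $M$ there are holomorphic coordinates $(z,y)\in\C^q\times\C^d$, a ball $B_0\subseteq\C^q$ and a defining function $\rho$ such that
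\begin{equation}\label{normal}
M=B_0\times\{0\},\qquad d\rho=-d(\Re y_d)\quad\text{at every point of }M.
\end{equation}
These coordinates are in force in Sections \ref{structure-sec}--\ref{noncpt-sec} and in the appendices. We write $\en=(0,\dots,0,1)\in\C^d$.

A \emph{curve} is a holomorphic germ $\gamma\colon(\C,0)\to(\C^d,0)$. Let $\nu_z(\gamma)$ be the order of vanishing of $t\mapsto\rho(z,\gamma(t))$ at $0$. Let $L_k(z,\gamma,t)$ be the part of degree $k$ in $(t,\overline t)$ of the Taylor series of this function. The slice over $z$ has \emph{finite type} if $\nu_z(\gamma)/\ord\gamma$ is bounded over all nonconstant curves.

\begin{lem}\label{structure-lemma}
For almost every $z_0\in B_0$, at least one of the following holds.
\begin{enumerate}
\item[(A)] There are $(q+1)$-dimensional varieties through $(z_0,0)$ with arbitrarily high order of contact.
\item[(B)] There are a point $\xi_0\in\C^d$, an integer $\tau$, and injective holomorphic maps $\Psi_\eps(z,\xi)=(z,\psi_\eps(z,\xi))$, defined for small $\eps>0$ on a fixed neighborhood of $(z_0,\xi_0)$, such that
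\[
\psi_\eps\to0\quad\text{and}\quad\eps^{-\tau}\rho\circ\Psi_\eps\to\rho_0\qquad\text{uniformly as }\eps\to0.
\]
Here $\rho_0$ is smooth, and $\rho_0(z_0,\cdot)$ is a defining function of a domain in $\C^d$ with a strictly pseudoconvex boundary point at $\xi_0$.
\end{enumerate}
\end{lem}

The proof rests on two facts about the sets
\[
Z_k:=\{(z,\gamma)\in B_0\times\mathcal C_k\colon\nu_z(\gamma)\geq k\},\qquad Z_k(z):=\{\gamma\colon(z,\gamma)\in Z_k\},
\]
where $\mathcal C_k\cong\C^{dk}$ is the space of polynomial curves of degree at most $k$.

\begin{lem}\label{analytic-lemma}
Each $Z_k$ is a complex analytic subset of $B_0\times\mathcal C_k$.
\end{lem}

\begin{proof}
Let $Y_j:=\{(z,\gamma)\in B_0\times\mathcal C_k\colon\nu_z(\gamma)\geq j\}$, so that $Y_1=B_0\times\mathcal C_k$ and $Y_k=Z_k$. We assume that $Y_j$ is analytic and prove that $Y_{j+1}$ is. The question is local. By resolution of singularities we may take a proper holomorphic surjection $\sigma\colon X\to Y_j$ from a complex manifold.

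By Proposition \ref{scaling-prop}, $L(x,t):=L_j(\sigma(x),t)$ is plurisubharmonic on $X\times\C$. Set
\[
b(x):=\max_{|t|=1}L(x,t).
\]
Since $L(x,0)=0$, the maximum principle shows that $b\geq0$, and that $b(x)=0$ if and only if $L(x,\cdot)\equiv0$. Thus $Y_{j+1}=\sigma(\{b=0\})$.

The function $b(x)|t|^j=\max_{\vartheta\in\R}L(x,e^{i\vartheta}t)$ is plurisubharmonic. Hence so is $b\,e^{j\Re h}$, for every local holomorphic function $h$ on $X$. It follows that, on each component of $X$, $\log b$ is plurisubharmonic or identically $-\infty$. Because $b$ is locally Lipschitz, the zeros of $b$ are exactly the points where the Lelong number of $\log b$ is at least $1$. By Siu's theorem \cite{Siu74} these points form an analytic set. Its image $Y_{j+1}$ is analytic by Remmert's proper mapping theorem.
\end{proof}

\begin{lem}\label{rank-lemma}
Assume that the slice over $z_0$ has finite type. Then there are an integer $\tau$ and a regular point of $Z_\tau(z_0)$ at which the restriction of $\gamma\mapsto L_\tau(z_0,\gamma,1)$ to $Z_\tau(z_0)$ has complex Hessian of rank at least $d-1$.
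\end{lem}

We postpone the proof of Lemma \ref{rank-lemma} to Section \ref{rank-sec}.

\begin{proof}[Proof of Lemma \ref{structure-lemma}]
By Lemma \ref{analytic-lemma}, each $Z_k$ is a countable union of complex manifolds, which we call strata. By Sard's theorem, almost every $z_0$ is a regular value of the projection of every stratum of every $Z_k$ to $B_0$. Fix such a $z_0$.

Suppose first that the slice over $z_0$ is not of finite type. Given $k$, there is a curve $\gamma$ of some finite order $a$ with $\nu_{z_0}(\gamma)\geq ka$. After truncation, $\gamma\in Z_{ka}(z_0)$. The stratum through $(z_0,\gamma)$ has a local holomorphic section $z\mapsto\gamma_z$ with $\gamma_{z_0}=\gamma$. Near $(z_0,0)$ we have
\[
|\rho(z,\gamma_z(t))|\lesssim|t|^{ka},\qquad|t|^a\lesssim|z-z_0|+|\gamma_z(t)|.
\]
So the map germ $(z,t)\mapsto(z,\gamma_z(t))$ is finite, and its image is a $(q+1)$-dimensional variety with order of contact at least $k$. This is (A).

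Suppose now that the slice has finite type, and take $\tau$ from Lemma \ref{rank-lemma}. The rank condition holds on a nonempty open subset of the regular part of $Z_\tau(z_0)$. This subset is covered by the fibers of countably many strata, so one of these fibers contains an open piece of it. Near a point of that piece the stratum is a product of a ball in $B_0$ and the fiber. The Hessian is semidefinite by Proposition \ref{scaling-prop}, so we can restrict to a $(d-1)$-dimensional submanifold of the fiber on which it is definite. We obtain a holomorphic family $\gamma_{z,x}\in Z_\tau(z)$, defined for $(z,x)$ near $(z_0,0)\in\C^q\times\C^{d-1}$, such that
\[
p(z,x):=L_\tau(z,\gamma_{z,x},1)
\]
is strictly plurisubharmonic in $x$ at $(z_0,0)$. For $\xi=(x,\omega)\in\C^{d-1}\times\C$, put
\[
\psi_\eps(z,\xi):=\gamma_{z,x}(\eps)+\eps^\tau\omega\en,\qquad\rho_0(z,\xi):=p(z,x)-\Re\omega,\qquad\xi_0:=(0,p(z_0,0)).
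\]
Proposition \ref{scaling-prop} gives everything in (B) except injectivity.

Let $r_z(y,\overline{y})$ be the Taylor polynomial of degree $\tau$ of $\rho(z,\cdot)$ at $0$, and consider its polarization
\[
R_{z,\eps}(\xi,\overline{\xi'}):=\eps^{-\tau}r_z\bigl(\psi_\eps(z,\xi),\overline{\psi_\eps(z,\xi')}\bigr).
\]
This is a Laurent polynomial in $\eps$ whose coefficients are holomorphic in $(\xi,\overline{\xi'})$ and smooth in $z$. Since $\psi_\eps=\OO(\eps)$, on the diagonal $\xi'=\xi$ it tends to $\rho_0(z,\xi)$ as $\eps\to0$. The coefficients of the negative powers of $\eps$ therefore vanish on the diagonal, hence identically. Thus $R_{z,\eps}$ is a polynomial in $\eps$, and $R_{z,0}$ is the polarization of $\rho_0(z,\cdot)$. Define
\[
S_{z,\eps}(\xi):=\bigl(R_{z,\eps},\ \partial_{\overline{x'_1}}R_{z,\eps},\ \dots,\ \partial_{\overline{x'_{d-1}}}R_{z,\eps}\bigr)\big|_{\xi'=\xi_0}\in\C^d.
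\]
The Jacobian of $S_{z_0,0}$ at $\xi_0$ is $\pm\frac12\det(\partial_{x_j}\partial_{\overline x_k}p(z_0,0))\neq0$. Hence $S_{z,\eps}$ is injective on a fixed ball around $\xi_0$, for all $(z,\eps)$ near $(z_0,0)$. For $\eps>0$, $S_{z,\eps}(\xi)$ depends on $\xi$ only through $\psi_\eps(z,\xi)$. So $\psi_\eps(z,\cdot)$ is injective on that ball too.
\end{proof}

\section{Spaces of curves in a slice of finite type}\label{rank-sec}

This section proves Lemma \ref{rank-lemma}. The idea is to produce many polynomials that are constant along the Levi-null directions, and then to count them.

We omit $z_0$ from the notation. Let $\tau$ be the integer given by Proposition \ref{ramification-prop}, and set
\[
Z:=Z_\tau(z_0),\qquad L(\gamma,t):=L_\tau(z_0,\gamma,t),\qquad p(\gamma):=L(\gamma,1).
\]
The function $p$ is a real polynomial on $\mathcal C_\tau$. The analytic set $Z$ is invariant under the $\C^*$-action $\gamma(t)\mapsto\gamma(\lambda t)$, which has positive weights. Decomposing its local equations at $0$ into weighted homogeneous parts, we see that $Z$ is algebraic. By \eqref{normal}, $Z$ is also invariant under the translations $\gamma\mapsto\gamma+ct^\tau$ with $c\in\C^d$, and
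\begin{equation}\label{translation}
p(\gamma+ct^\tau)=p(\gamma)-\Re c_d.
\end{equation}

For a nonzero polynomial $f\in\C[y]$, let
\[
v(f):=\min_{\gamma\in Z}\ord(f\circ\gamma).
\]
This is finite, because the curves $ct^\tau$ belong to $Z$. Let $\ini f(\gamma)$ be the coefficient of $t^{v(f)}$ in $f\circ\gamma$. Then $\ini f$ is a polynomial on $\mathcal C_\tau$ of degree at most $\deg f$. It is weighted homogeneous of weight $v(f)$, and it does not vanish identically on $Z$.

We claim that, for every nonconstant curve $\beta$,
\begin{equation}\label{extremal}
\ord(f\circ\beta)\geq\frac{v(f)}{\tau}\,\nu(\beta).
\end{equation}
By Proposition \ref{ramification-prop}, it is enough to check that $\ord(f\circ\beta')\geq v(f)$ whenever $\nu(\beta')\geq\tau$. Write $\beta'=\gamma+c(t)t^\tau$ with $\deg\gamma<\tau$. For each constant $c\in\C^d$ we have $\gamma+ct^\tau\in Z$. So $f(\gamma(t)+ct^\tau)$, as a polynomial in $(t,c)$, is divisible by $t^{v(f)}$. Substituting $c=c(t)$ proves the claim.

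\begin{lem}\label{leaf-lemma}
Every function $\ini f$ is constant on every connected complex manifold $Y\subseteq Z\cap\{p=0\}$.
\end{lem}

\begin{proof}
We first polarize, as in \cite{DF78}. The polarization $p(\gamma,\overline{\gamma'})$ vanishes on the diagonal of $Y\times Y$, hence on all of $Y\times Y$. Being a polynomial, it still vanishes when $\gamma$ and $\gamma'$ range over the Zariski closure of $Y$. This closure is thus an irreducible algebraic subset of $Z\cap\{p=0\}$.

Suppose that $\ini f$ is not constant on $Y$; in particular $v(f)\geq1$. Then it is nonconstant on an irreducible algebraic curve in the closure, and it has a pole at one of the points at infinity of that curve. So there is a holomorphic map $u\mapsto\gamma_u\in Z\cap\{p=0\}$, defined on a punctured disc, with a pole of some order $K$ at $u=0$, such that $\ini f(\gamma_u)$ has a pole there as well.

We show that $Q(u,t):=L(\gamma_u,t)$ stays bounded for $|t|=1$ as $u\to0$. The function $Q$ is plurisubharmonic by Proposition \ref{scaling-prop}, and $Q(u,1)=0$. It is a convergent series in the monomials $u^j\overline u^k$, with $j$ and $k$ bounded below. Suppose that the lowest total degree $j+k$ that occurs is a negative number $-m$. The corresponding part
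\[
Q_0(u,t)=\lim_{\eps\to0^+}\eps^mQ(\eps u,t)
\]
is plurisubharmonic on $\C^*\times\C$ and not identically zero. It satisfies $Q_0(u,1)=0$ and $|Q_0(u,t)|\lesssim|u|^{-m}|t|^\tau$. For $u_0,t_0\neq0$, the function
\[
\C\ni w\longmapsto Q_0(e^{\tau w}u_0,\,e^{mw}t_0)
\]
is subharmonic and bounded, hence constant. It vanishes where $e^{mw}t_0=1$. So $Q_0(u_0,t_0)=0$ for all $u_0,t_0\neq0$, a contradiction. Thus no negative total degree occurs, and $|Q(u,t)|\lesssim|t|^\tau$ for small $u$.

For a large integer $N$, consider the curve $\beta(u):=\gamma_u(u^N)$. It is holomorphic at $0$, and $\beta(u)=\OO(|u|^{N-K})$. Expanding $\rho$ to order $\tau$ gives
\[
\rho(\beta(u))=Q(u,u^N)+\OO\bigl(|u|^{(N-K)(\tau+1)}\bigr),
\]
so $\nu(\beta)\geq N\tau$ when $N\geq K(\tau+1)$. On the other hand,
\[
f(\beta(u))=\ini f(\gamma_u)\,u^{Nv(f)}+\OO\bigl(|u|^{N(v(f)+1)-K\deg f}\bigr),
\]
so $\ord(f\circ\beta)<Nv(f)$ when $N\geq K\deg f$. This contradicts \eqref{extremal}.
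\end{proof}

\begin{proof}[Proof of Lemma \ref{rank-lemma}]
There is nothing to prove if $d=1$, so let $d\geq2$. Let $\mathcal A_m$ be the space of functions on $Z$ spanned by the $\ini f$ with $\deg f\leq m$, and let $\mathcal A=\bigcup_m\mathcal A_m$. Filter the polynomials of degree at most $m$ by the value of $v$. The map $f\mapsto\ini f$ embeds the graded piece of index $j$ linearly into the functions of weight $j$ on $Z$. Functions of distinct weights are linearly independent. Therefore
\begin{equation}\label{count}
\dim\mathcal A_m=\binom{m+d}{d}.
\end{equation}

Assume that the Hessian of $p|_Z$ has rank at most $d-2$ at all regular points. Let $W$ be an irreducible component of $Z$, and let $W^\circ$ be the connected manifold of the regular points of $Z$ lying in $W$. Choose $\gamma_0\in W^\circ$ where the rank takes its largest value $\ell\leq d-2$. By \eqref{translation} we can arrange that $p(\gamma_0)=0$.

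Again by \eqref{translation}, the direction $t^\tau\en$ lies in the kernel of the Hessian, but not in the kernel of $\partial p$. So near $\gamma_0$ the set $H:=W^\circ\cap\{p=0\}$ is a smooth real hypersurface whose Levi form has constant rank $\ell$. Such a hypersurface is foliated by complex manifolds of complex codimension $\ell+1\leq d-1$ in $W^\circ$ \cite{Fre74}. By Lemma \ref{leaf-lemma}, all the elements of $\mathcal A$ are constant on the leaves. Hence for any $F_1,\dots,F_d\in\mathcal A$, the holomorphic form $dF_1\wedge\dots\wedge dF_d$ on $W^\circ$ vanishes at the points of $H$ near $\gamma_0$. It therefore vanishes identically.

Let $s\leq d-1$ be the largest dimension of the span of the differentials of $\mathcal A$ at a point of $W^\circ$, and let it be attained at $\gamma_1$ by $F_1,\dots,F_s$. Near $\gamma_1$, each element of $\mathcal A$ is a function of $F_1,\dots,F_s$. Cutting $W$ with a generic affine subspace through $\gamma_1$, we find an $s$-dimensional algebraic set $S\subseteq W$ on which $F_1,\dots,F_s$ are local coordinates at $\gamma_1$. An element of $\mathcal A$ that vanishes on $S$ then vanishes on $W$. The polynomials of degree at most $m$ span a space of dimension $\OO(m^s)$ on $S$. So the restriction of $\mathcal A_m$ to $W$ has dimension $\OO(m^{d-1})$. Summing over the finitely many components $W$, we contradict \eqref{count} for large $m$.
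\end{proof}

\section{A non-compactness lemma}\label{noncpt-sec}

As in \cite{FS98,SS06,Dal18}, we test compactness on forms with holomorphic coefficients that concentrate near $M$. We construct the coefficients directly, using H\"ormander's theorem in the following form (see the appendix of \cite{Blo05}). Let $\phi$ be plurisubharmonic on a pseudoconvex domain $D$, and let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form with $i\overline\alpha\wedge\alpha\leq h\,i\partial\dbar\phi$, where $h\geq0$ is continuous. Then $\dbar g=\alpha$ has a solution with $\int_D|g|^2e^{-\phi}\leq\int_Dhe^{-\phi}$.

\begin{lem}\label{noncpt-lemma}
Assume that alternative (B) of Lemma \ref{structure-lemma} holds at $z_0$. If $V$ is a sufficiently small ball centered at $(z_0,0)$, then $\dbar$ has no compact solution operator on the $\dbar$-closed forms in $L^2_{(0,q)}(\Omega\cap V)$.
\end{lem}

\begin{proof}
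Take a strictly plurisubharmonic local defining function of $\{\rho_0(z_0,\cdot)<0\}$ at $\xi_0$, subtract a small multiple of $|\xi-\xi_0|^2$, and multiply by a large constant. This gives a ball $E$ centered at $\xi_0$, and a smooth strictly plurisubharmonic function $\phi_0$ near $\overline E$, such that $\phi_0(\xi_0)=0$ and $\phi_0<-3$ on $bE\cap\{\rho_0(z_0,\cdot)\leq0\}$.

Choose a ball $E_1\Subset E$, with center $\xi_1$, on whose closure $\rho_0(z_0,\cdot)<0$ and $\phi_0>-1$. By uniform convergence, for every small ball $B$ centered at $z_0$ and all small $\eps$,
\begin{equation}\label{barrier}
\Psi_\eps(B\times E_1)\subseteq\Omega,\qquad\phi_0(\xi)<-3\ \text{ if }(z,\xi)\in B\times bE\text{ and }\Psi_\eps(z,\xi)\in\Omega.
\end{equation}
Let $V$ be the ball centered at $(z_0,0)$ with the same radius as $B$, and put $D:=\Omega\cap V$. Implicit constants below do not depend on $\eps$.

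Fix a real function $\chi\in C_c^\infty(E_1)$ equal to $1$ near $\xi_1$. For a large constant $A$, the function
\[
\phi(\xi):=A\max(\phi_0(\xi),-2)+2d\,\chi(\xi)\log|\xi-\xi_1|
\]
is plurisubharmonic and bounded above on $E$, and $i\partial\dbar\phi\geq i\partial\dbar|\xi|^2$ on $E_1$. Let $J_\eps$ be the Jacobian determinant of $\Psi_\eps$, which has no zeros since $\Psi_\eps$ is injective. On $D\cap\Psi_\eps(B\times E)$ define
\[
\phi_\eps:=\phi\circ\Psi_\eps^{-1},\qquad\chi_\eps:=\frac{\chi}{J_\eps}\circ\Psi_\eps^{-1},\qquad h_\eps:=\frac{|\dbar\chi|^2}{|J_\eps|^2}\circ\Psi_\eps^{-1}.
\]
Extend these functions to the rest of $D$ by $-2A$, $0$ and $0$, respectively. Since $D\subseteq\{z\in B\}$, \eqref{barrier} shows that $\phi_\eps$ is plurisubharmonic on $D$. Also, $\chi_\eps$ is smooth, and $\alpha=\dbar\chi_\eps$ satisfies $i\overline\alpha\wedge\alpha\leq h_\eps\,i\partial\dbar\phi_\eps$. A change of variables gives
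\[
\int_D|\chi_\eps|^2+\int_Dh_\eps e^{-\phi_\eps}\leq\int_{B\times E}\bigl(\chi^2+|\dbar\chi|^2e^{-\phi}\bigr)\lesssim1.
\]
So there is $g_\eps$ with $\dbar g_\eps=\dbar\chi_\eps$ and $\int_D|g_\eps|^2e^{-\phi_\eps}\lesssim1$. The functions $F_\eps:=\chi_\eps-g_\eps$ are holomorphic and bounded in $L^2(D)$.

Let $B'\Subset B$ be a smaller ball centered at $z_0$. For small $\eps$ we have $\Psi_\eps(B'\times E_1)\subseteq D$. Near $B'\times\{\xi_1\}$ the function $g_\eps\circ\Psi_\eps$ is holomorphic, and $e^{-\phi}\approx|\xi-\xi_1|^{-2d}$ is not integrable. So $g_\eps\circ\Psi_\eps$ vanishes on $B'\times\{\xi_1\}$. The holomorphic function $G_\eps:=J_\eps\cdot(F_\eps\circ\Psi_\eps)$ on $B'\times E_1$ therefore satisfies
\begin{equation}\label{one}
G_\eps(z_0,\xi_1)=1.
\end{equation}

Suppose that a compact solution operator exists. Applying it to the closed forms $F_\eps\,d\overline z_1\wedge\dots\wedge d\overline z_q$, we get solutions $u_\eps$ in a compact subset of $L^2_{(0,q-1)}(D)$. Put $U_\eps:=J_\eps\Psi_\eps^*u_\eps$ on $B'\times E_1$. The differentials of the maps $\Psi_\eps$ are uniformly bounded there, so
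\[
\int_{B'\times E_1}|U_\eps|^2\lesssim\int_{\Psi_\eps(B'\times E_1)}|u_\eps|^2\longrightarrow0.
\]
Indeed, the volume of $\Psi_\eps(B'\times E_1)$ tends to $0$, and the functions $|u_\eps|^2$ are uniformly integrable. Since $\Psi_\eps$ preserves $z$, we have $\dbar U_\eps=G_\eps\,d\overline z_1\wedge\dots\wedge d\overline z_q$. Hence $G_\eps\to0$ as distributions. Holomorphic functions that converge as distributions converge pointwise, and this contradicts \eqref{one}.
\end{proof}

\section{Proof of Theorem \ref{main-thm} and Corollary \ref{analytic-cor}}\label{proof-sec}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Assume that $N_q$ is compact. Cover $M$ by countably many charts satisfying \eqref{normal}, and work in one of them. A small coordinate ball $V$ centered at a point of $M$ is strictly pseudoconvex in the original coordinates too, and $\Omega\cap V$ is connected. Compactness of $N_q$ passes to such intersections, and it implies compactness of the canonical solution operator \cite[Propositions 4.4 and 4.2]{Str10}. The change of coordinates is biholomorphic near $\overline V$, so it carries a compact solution operator to a compact solution operator.

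By Lemma \ref{noncpt-lemma}, alternative (B) holds at no point. By Lemma \ref{structure-lemma}, alternative (A) holds almost everywhere. This is the first assertion, and the second was deduced from it in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic-cor}]
We use two known theorems on pseudoconvex boundaries.
\begin{enumerate}
\item If $b\Omega$ is real-analytic and contains no $k$-dimensional variety near $P$, then a subelliptic estimate for $(0,k)$-forms holds at $P$ (Kohn \cite{Koh79}, using \cite{DF78}).
\item If a subelliptic estimate of order $\delta$ for $(0,k)$-forms holds at $P$, then no $k$-dimensional variety has order of contact greater than $1/\delta$ at $P$ (Catlin \cite{Cat83}).
\end{enumerate}
Suppose that $O$ contains a $q$-dimensional variety. Let $M\subseteq O$ be a complex manifold of the largest possible dimension $q'\geq q$. At each point of $M$, the orders of contact of $(q'+1)$-dimensional varieties are bounded. This is obvious if $q'=n-1$, and it follows from (1) and (2) otherwise. By Theorem \ref{main-thm}, $N_{q'}$ is not compact, and so neither is $N_q$. This proves the first assertion. The second follows from (1).
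\end{proof}

\section{Domains with a compact $\dbar$-Neumann operator}\label{example-sec}

Both constructions use one criterion, which abstracts the mechanism of \cite{WYZ26}. A bounded weight has a large Hessian only away from the center of each small fiber, but holomorphic functions on the fiber cannot concentrate at the center. We write $\mathcal H_\lambda(u)=\sum_{j,k}\partial_j\dbar_k\lambda\,u_j\overline u_k$.

\begin{lem}\label{cpt-lemma}
Let $\Omega\subseteq\C^a_z\times\C^b_\zeta$ be a bounded smooth pseudoconvex domain, with fibers $\Omega_z\subseteq\C^b$. Assume that all boundary points outside $K:=b\Omega\cap\{\zeta=0\}$ have finite type. Let $\lambda\colon\Omega\to[0,1]$ be a smooth plurisubharmonic function such that:
\begin{enumerate}
\item[(i)] $\int_{\Omega_z}|f|^2\leq C\int_{\Omega_z}\lambda|f|^2$ for all $z$ and all holomorphic $f\in L^2(\Omega_z)$;
\item[(ii)] for each $\eps>0$ there is a neighborhood $O$ of $K$ such that, at every $(z,\zeta)\in O\cap\Omega$,
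\[
\Omega_z\subseteq\{|\zeta|<\eps\}\quad\text{and}\quad\mathcal H_\lambda(u)\geq\eps^{-2}\lambda|u'|^2\quad\text{for all }u=(u',u'')\in\C^a\times\C^b.
\]
\end{enumerate}
Then $N_1$ is compact.
\end{lem}

\begin{proof}
Let $\mathcal Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2$. The $(0,1)$-forms in $\operatorname{Dom}\dbar^*$ that are smooth on $\overline\Omega$ are dense in the domain of $\mathcal Q$. They satisfy (see \cite{BS99})
\begin{equation}\label{basic}
\|u\|^2+\sum_{j,k}\|\dbar_ku_j\|^2\lesssim\mathcal Q(u),\qquad\int_\Omega e^g\,\mathcal H_g(u)\leq\mathcal Q(u)\quad\text{if }g\in C^2(\overline\Omega),\ g\leq0.
\end{equation}
The second inequality involves $g$ only near the support of $u$. For $u$ supported in a small boundary patch, apply it to inward translates of $\lambda-1$ and use Fatou's lemma. A fixed partition of unity then gives $\int_\Omega\mathcal H_\lambda(u)\lesssim\mathcal Q(u)$ for all $u$.

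Let $u$ be supported in $O$. By (ii), $\int\lambda|u'|^2\lesssim\eps^2\mathcal Q(u)$. Taking $g=\eps^{-2}|\zeta|^2-2$ near the support of $u$ gives $\|u''\|^2\lesssim\eps^2\mathcal Q(u)$. A fiber that meets the support is pseudoconvex and has diameter at most $2\eps$. On it, H\"ormander's theorem writes each coefficient as $u_j=f+w$, with $f$ holomorphic and $\|w\|\lesssim\eps\|\dbar_\zeta u_j\|$. By (i),
\[
\int_{\Omega_z}|u_j|^2\lesssim\int_{\Omega_z}\lambda|u_j|^2+\eps^2\int_{\Omega_z}|\dbar_\zeta u_j|^2.
\]
Integrating in $z$ and using \eqref{basic}, we get $\|u\|^2\lesssim\eps^2\mathcal Q(u)$, with a constant independent of $\eps$.

Now let $u^{(m)}\to0$ weakly, with $\mathcal Q(u^{(m)})\leq1$. Subelliptic estimates hold at points of finite type \cite{Cat87}, and elliptic estimates hold in the interior. Hence $u^{(m)}\to0$ in $L^2$ outside every neighborhood of $K$. Take a cutoff $0\leq\chi\leq1$, supported in $O$ and equal to $1$ near $K$. Then $\limsup\mathcal Q(\chi u^{(m)})\leq1$, and therefore $\limsup\|u^{(m)}\|^2\lesssim\eps^2$. As $\eps$ is arbitrary, the domain of $\mathcal Q$ embeds compactly in $L^2$. This is equivalent to compactness of $N_1$ \cite[Proposition 4.2]{Str10}.
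\end{proof}

\begin{proof}[Proof of Theorem \ref{section-thm}]
By \cite{DF77a}, $\Omega_0$ has a smooth defining function $r$ such that $-(-r)^\eta$ is plurisubharmonic for some $\eta\in(0,1]$. After multiplying $r$ by a small constant, $s:=-\log(-r)\geq1/\eta$ on $\Omega_0$. We have $i\partial\dbar s\geq\eta\,i\partial s\wedge\dbar s$. So $g(s)$ is plurisubharmonic whenever $g'\geq0$ and $g''+\eta g'\geq0$. In particular $\log s$ is plurisubharmonic, and hence
\begin{equation}\label{hessian}
i\partial\dbar\bigl(\sqrt s\,e^{|z|^2}\bigr)\geq\sqrt s\;i\partial\dbar|z|^2.
\end{equation}

Choose $1/\eta\leq\ell_1<\ell_2<\cdots\to\infty$ such that $\mu(t)\leq t^{2^j}$ for $t\leq e^{-\ell_j}$, and put
\[
g(\sigma):=\int_0^\sigma\sum_{j\geq1}2^{2-j}\exp\Bigl(-\frac{x}{2^j\ell_{j+1}}\Bigr)dx,\qquad h(z,\sigma):=g(\sigma)+\sqrt\sigma\,e^{|z|^2}.
\]
Then $g'>0$ and $g''+\eta g'\geq0$. All the derivatives of $g$ of positive order are bounded on $[0,\infty)$, and $g(\sigma)=o(\sigma)$. Moreover, $g(2^j\ell)\geq\ell$ for $0\leq\ell\leq\ell_{j+1}$. Define
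\[
\Phi(z):=h(z,s(z)),\qquad\Omega:=\{(z,\zeta)\colon z\in\Omega_0,\ |\zeta|<e^{-\Phi(z)}\}.
\]
The function $\Phi$ tends to $+\infty$ at $b\Omega_0$, and its complex Hessian is at least $\sqrt s$ by \eqref{hessian}. So $\Omega$ is a bounded pseudoconvex domain satisfying (ii).

We check smoothness at $\zeta=0$. For $\ell>0$, let $S(z,\ell)$ be the solution of $h(z,S)=\ell$. Put $\psi(z,\zeta):=\exp(-S(z,-\log|\zeta|))$ for $0<|\zeta|<1$, and $\psi(z,0):=0$. For $|\zeta|<1$, the domain $\Omega$ is given by $r+\psi<0$. For bounded $z$ and $\sigma\geq1$, each derivative of $h$ is $\OO(\sigma)$, while $\partial_\sigma h\geq1/(2\sqrt\sigma)$. So for large $\ell$ each derivative of $S$ is bounded by a power of $S$. Each derivative of $\psi$ is therefore $\OO(S^Ce^{C\ell-S})$ for some $C$, where $\ell=-\log|\zeta|$. Since $h=o(\sigma)$, we have $S/\ell\to\infty$ uniformly. Thus $\psi$ is smooth and vanishes to infinite order on $\{\zeta=0\}$, and $b\Omega$ is smooth. For $\ell_j\leq\ell\leq\ell_{j+1}$ we have $S\leq2^j\ell$, so $\psi\geq|\zeta|^{2^j}\geq\mu(|\zeta|)$. This proves (iii).

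Finally, let $\lambda:=|\zeta|^2e^{2\Phi}$. Since $\log|\zeta|$ is plurisubharmonic, $\mathcal H_\lambda(u)\geq2\sqrt s\,\lambda|u'|^2$. This gives hypothesis (ii) of Lemma \ref{cpt-lemma}. The fibers are discs, and expanding $f$ in a power series gives hypothesis (i) with $C=2$. So $N_1$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E8-thm}]
We use the surface singularity $E_8$, whose singular point lies on no smooth curve of the surface. For $\zeta\in\C^3$, put
\[
F(\zeta):=\zeta_1^2+\zeta_2^3+\zeta_3^5,\qquad N(\zeta):=\bigl(|\zeta_1|^4+|\zeta_2|^6+|\zeta_3|^{10}\bigr)^{1/2}.
\]
Both functions are homogeneous of degree $30$ under the positive dilations with weights $(15,10,6)$. With $\theta$ as in the introduction and $(z,\xi)\in\C^2\times\C$, let
\[
r:=e^{-1}\bigl(\theta(|z_1|^2)+|z_2|^2+|\xi|^2-1\bigr),\qquad s:=-\log(-r),\qquad\Phi:=\sqrt s\,e^{|z|^2+|\xi|^2}.
\]
As in \eqref{hessian}, with $\eta=1$, the complex Hessian of $\Phi$ is at least $\sqrt s$ on $\{r<0\}$. Define
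\[
\Omega:=\bigl\{(z,\zeta)\in\C^5\colon r(z,F(\zeta))<0,\ N(\zeta)<e^{-\Phi(z,F(\zeta))}\bigr\}.
\]
This is a bounded pseudoconvex domain. Near $\zeta=0$ it has the defining function
\[
r(z,F)+\exp\bigl(-e^{-2|z|^2-2|F|^2}\log^2N\bigr),
\]
whose second term is smooth and vanishes to infinite order on $\{\zeta=0\}$. Where $\zeta\neq0$, it has the defining function $\log N+\Phi(z,F)$. The derivative of the latter along the dilations is positive, because $\Phi$ increases with $|\xi|$. So $b\Omega$ is smooth.

The domain $\Omega$ is the preimage of $\{\log|w|+\Phi(z,w_1+w_2+w_3)<0\}$ under the finite map $w=(\zeta_1^2,\zeta_2^3,\zeta_3^5)$. The boundary of this set is strictly pseudoconvex where $w\neq0$. Indeed, a null vector of the Hessian has the form $(0,cw)$ and is annihilated by $\partial\Phi$, so it is complex tangent only if $c=0$. Hence $b\Omega$ has finite type where $\zeta\neq0$.

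We apply Lemma \ref{cpt-lemma} with $\lambda:=N^2e^{2\Phi(z,F)}$. Hypothesis (ii) holds because $\mathcal H_\lambda(u)\geq2\sqrt s\,\lambda|u'|^2$, and $N<e^{-\Phi(z,0)}$ on $\Omega_z$. To verify (i), disintegrate Lebesgue measure along the surfaces $X_\xi:=\{F=\xi\}$. The induced measure $m_\xi$ is $|2\zeta_1|^{-2}$ times Lebesgue measure in $(\zeta_2,\zeta_3)$, on each of the two sheets. On $X_\xi$, the fiber $\Omega_z$ is $\{N<R\}$ and $\lambda=N^2/R^2$, where $R=e^{-\Phi(z,\xi)}$. After a dilation, it suffices to prove that
\begin{equation}\label{milnor}
\int_{X_\xi\cap\{N\leq1/4\}}|f|^2\,dm_\xi\lesssim\int_{X_\xi\cap\{1/4<N<1\}}|f|^2\,dm_\xi,
\end{equation}
uniformly in $\xi$, for $f$ holomorphic on $X_\xi\cap\{N<1\}$.

By the maximum principle, $|f|^2$ is bounded on $X_\xi\cap\{N\leq1/4\}$ by its maximum on $X_\xi\cap\{N=1/2\}$. Since $F$ is a submersion near the compact set $\{N=1/2\}$, the mean value inequality bounds this maximum by a fixed multiple of the right side of \eqref{milnor}. It remains to observe that, uniformly in $\xi$,
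\[
m_\xi(\{N<1\})\lesssim\int_{|\zeta_3|<1}\int_{\zeta_2\in\C}\frac{1}{|\xi-\zeta_3^5-\zeta_2^3|}\lesssim\int_{|\zeta_3|<1}\frac{1}{|\xi-\zeta_3^5|^{1/3}}\lesssim1.
\]
The second step is a rescaling of $\zeta_2$. The last follows by factoring $\xi-\zeta_3^5$ and applying H\"older's inequality, since $5/3<2$. Thus $N_1$ is compact.

The boundary contains the disc $M:=\{|z_1|<1,\ z_2=1,\ \zeta=0\}$. At a point of $M$, a defining function equals $|z_2|^2-1+|F|^2$ up to terms of infinite order. Suppose that a $2$-dimensional manifold has order of contact at least $11$ there. It contains a regular curve with $z_1'(0)=0$. Looking at the pure powers of $t$ along this curve, we find $z_2(t)=1+\OO(t^{11})$. It follows that $\zeta'(0)\neq0$ and $\ord F(\zeta(t))\geq6$. However, this order is $2$ if $\zeta_1'(0)\neq0$, and it is $3$ if $\zeta_1'(0)=0\neq\zeta_2'(0)$. In the remaining case it is $4$ or $5$, because $\zeta_3^5$ has order $5$, $\zeta_2^3$ has order at least $6$, and $\zeta_1^2$ has no term of order $5$ unless it has one of order $4$. This is a contradiction.
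\end{proof}

\appendix

\section{Scaling along curves}

The following is a coordinate-free version of the scaling argument of \cite{Dal18}. We assume \eqref{normal}, and regard $\en$ as the last basis vector of $\C^n$.

\begin{prop}\label{scaling-prop}
Let $X$ be a complex manifold, and let $\Gamma$ be a holomorphic map from a neighborhood of $X\times\{0\}$ in $X\times\C$ to $\C^n$. Assume that $\Gamma(x,0)\in M$ and $\rho(\Gamma(x,t))=\OO(|t|^k)$ for each $x$, where $k\geq1$. Let $L(x,t)$ be the part of degree $k$ of the Taylor series of $\rho(\Gamma(x,\cdot))$. Then, as $\eps\to0^+$,
\[
\rho_\eps(x,t,\omega):=\eps^{-k}\rho\bigl(\Gamma(x,\eps t)+\eps^k\omega\en\bigr)\longrightarrow L(x,t)-\Re\omega
\]
locally uniformly on $X\times\C^2$, with all derivatives. Moreover, $L$ is plurisubharmonic on $X\times\C$.
\end{prop}

\begin{proof}
Write
\[
\rho_\eps=\eps^{-k}\rho(\Gamma(x,\eps t))+\int_0^1d\rho_{\Gamma(x,\eps t)+\sigma\eps^k\omega\en}(\omega\en)\,d\sigma.
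\]
Both terms extend smoothly to $\eps=0$, the first by Taylor's formula. Their values there are $L(x,t)$ and, by \eqref{normal}, $-\Re\omega$.

At each zero of $\rho_\eps$, its complex Hessian is nonnegative on $\ker\partial\rho_\eps$, because this property is preserved by holomorphic pullback. Fix $(x,t)$ and a tangent vector $u$ to $X\times\C$ there. Since $\partial_\omega\rho_\eps\to-1/2$, there are real numbers $\omega_\eps\to L(x,t)$ with $\rho_\eps(x,t,\omega_\eps)=0$. We can also complete $u$ to a vector in $\ker\partial\rho_\eps$ by an $\omega$-component that converges as $\eps\to0$. In the limit we find that the complex Hessian of $L$ is nonnegative on $u$.
\end{proof}

\section{Curves and ideals}

Here we combine D'Angelo's holomorphic decomposition \cite{DA82} with standard facts on integral closure \cite{HS06}. For an ideal $I$ of holomorphic germs at $0\in\C^d$, let $\ord_\beta I:=\min_{g\in I}\ord(g\circ\beta)$. The facts are the following.
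\begin{itemize}
\item If $\ord_\beta I\leq k\ord\beta$ for all curves $\beta$, then the integral closure of $I$ contains the $k$-th power of the maximal ideal. Hence $I$ has multiplicity at most $k^d$.
\item A proper ideal $I$ of finite multiplicity has a reduction generated by $d$ elements. They define a finite map germ $G\colon(\C^d,0)\to(\C^d,0)$ whose degree is the multiplicity of $I$, and $\ord(G\circ\beta)=\ord_\beta I$ for all $\beta$.
\end{itemize}

\begin{prop}\label{ramification-prop}
Assume that the slice over $z_0$ has finite type, and write $\nu=\nu_{z_0}$. There is an integer $\tau\geq1$ with the following property. For every nonzero polynomial $f\in\C[y]$ and every nonconstant curve $\beta$, there is a curve $\beta'$ such that
\[
\nu(\beta')\geq\tau\qquad\text{and}\qquad\frac{\ord(f\circ\beta')}{\tau}\leq\frac{\ord(f\circ\beta)}{\nu(\beta)}.
\]
\end{prop}

\begin{proof}
Fix an integer $k$ with $\nu(\beta)\leq k\ord\beta$ for all nonconstant $\beta$. We prove the statement with $\tau=(k^d)!$. Let $r$ be the Taylor polynomial of degree $k$ of $\rho(z_0,\cdot)$ at $0$. Along any nonconstant curve, $r$ and $\rho(z_0,\cdot)$ have the same order and the same leading part. Write
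\[
r=\Re h+|a|^2-|b|^2,
\]
where $h$ is a holomorphic polynomial and $a,b$ are vectors of holomorphic polynomials of equal length, all vanishing at $0$. For a unitary matrix $U$, let $I_U$ be the ideal generated by $h$ and the squares of the components of $a-Ub$. We claim that
\begin{equation}\label{ideals}
\nu(\beta)=\max_U\ord_\beta I_U.
\end{equation}

Put $\nu=\nu(\beta)$, and let $a_i,b_i$ be the coefficients of $t^i$ in $a\circ\beta$ and $b\circ\beta$. The pure terms of $r\circ\beta$ show that $\ord(h\circ\beta)\geq\nu$. The mixed terms show that $\langle a_i,a_j\rangle=\langle b_i,b_j\rangle$ for $i,j<\nu/2$. So there is a unitary $U$ with $a_i=Ub_i$ for $i<\nu/2$, and then $\ord_\beta I_U\geq\nu$. Conversely, suppose that $\ord_\beta I_U>\nu$ for some $U$. Then the leading part of $r\circ\beta$ has no pure terms and no term $|t|^\nu$. It is subharmonic by Proposition \ref{scaling-prop}, and its means over the circles centered at $0$ vanish. So it is harmonic and, having no pure terms, it is zero. This contradiction proves \eqref{ideals}.

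Given $f$ and $\beta$, choose $U$ with $\ord_\beta I_U=\nu(\beta)$. By \eqref{ideals} and the facts recalled above, a reduction of $I_U$ defines a finite map $G$ of degree $m\leq k^d$. Write
\[
\prod_{y\in G^{-1}(w)}(X-f(y))=X^m+\sum_{j=1}^mc_j(w)X^{m-j},\qquad\kappa:=\min_j\frac{\ord c_j}{j},
\]
where the $c_j$ are holomorphic near $w=0$. The identity $f^m+\sum_j(c_j\circ G)f^{m-j}=0$ gives
\[
\ord(f\circ\beta)\geq\kappa\ord(G\circ\beta)=\kappa\,\nu(\beta).
\]

Choose a line $\C w_0$ that meets the branch locus of $G$ only at $0$, locally, and along which each $c_j$ has order $\ord c_j$. Over a punctured disc in this line, $G$ is an $m$-sheeted covering, and the order of its monodromy divides $\tau$. So the preimages of $t^\tau w_0$ are given by $m$ curves $\beta_1(t),\dots,\beta_m(t)$. By \eqref{ideals},
\[
\nu(\beta_i)\geq\ord_{\beta_i}I_U=\ord(G\circ\beta_i)=\tau.
\]
Up to sign, $c_j(t^\tau w_0)$ is the $j$-th elementary symmetric function of the $f\circ\beta_i$. Hence $j\min_i\ord(f\circ\beta_i)\leq\tau\ord c_j$ for every $j$. Thus some $\beta_i$ satisfies $\ord(f\circ\beta_i)\leq\tau\kappa$, and we take it as $\beta'$.
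\end{proof}

\end{document}
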